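\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Optimal Transmission in Interference Networks\\ with a Limited Number of Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study interference networks whose utilities are arbitrary monotonic functions of the received power gains. A transmitter has $N$ antennas, $M$ intended and $J$ unintended single-antenna receivers, and sends at most $r$ streams. Mochaourab and Jorswieck stated that one stream along the principal eigenvector of a weighted sum of channel outer products achieves every Pareto optimal point. We show that this holds for all channels exactly when $N=1$, $M=1$ or $M+J\le3$, and we replace it by a characterization that is valid for all $N,M,J,r$. Efficient strategies lie in one eigenspace of the same matrix, and we determine exactly how far down the spectrum this eigenspace can be. We then find the cost of limiting the streams. Without raising the interference or the transmit power, $r$ streams can retain any fractions of the useful gains that sum to at most $r$, and no more in general. For $r<\min\{N,M\}$, the fraction that can be guaranteed to all intended receivers is, up to absolute constants, $(r/n)(n/M)^{1/r}$ with $n=\min\{N,M,r+\ln(J+1)\}$. This improves the known semidefinite relaxation guarantees for multicasting under interference constraints.
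\end{abstract}

\section{Introduction}

Transmitters that share a frequency band must balance the power they deliver to their own receivers against the interference they cause elsewhere. The efficient compromises form the Pareto boundary of the utility region. A designer who searches this boundary needs to know what form the transmit covariance matrices take, how many streams they require, and how much is lost if fewer streams are used.

When each transmitter serves one receiver, single-stream beamforming is optimal and several parametrizations are available \cite{JLD,SCP,ZC}. For $T$ transmitters and $K$ receivers, Mochaourab and Jorswieck \cite{MJ} allow arbitrary sets of intended receivers and arbitrary monotonic utilities. Their main result \cite[Theorem 2]{MJ} states that principal eigenvectors, described by $T(K-1)$ real weights, achieve the whole Pareto boundary. For unicast utilities that depend only on the signal to interference plus noise ratio (SINR), the number of parameters is reduced to $K+T-2$ in \cite{BBO}, and to $K-1$ in an implicit form. Multi-antenna receivers are treated in \cite{PS}. These refinements do not cover a stream that is intended for several receivers.

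For such multicast transmission, beamforming is known to be suboptimal in general \cite{SDL}. The optimal beamformers for SINR constraints are described in \cite{DW} using one complex weight per user. With $M$ users and a sum power constraint, one stream retains a fraction $1/(8M)$ of the gains of an arbitrary covariance matrix, and the order $1/M$ is optimal \cite{LSTZ}. The same order holds with several groups \cite{CLC}, two streams achieve the order $1/\sqrt M$ \cite{WMS}, and general ranks are considered in \cite{SYZ}. With $J$ interference constraints, the best guarantees known to us have order $1/(M\log J)$ for one stream and $1/(\sqrt M\log J)$ for two \cite{JWSM,WSPM}. Several of these works also allow useful signal terms of higher rank. We keep the channel vector model of \cite{MJ}.

We build on two further lines of work. The first bounds the rank of solutions of semidefinite programs \cite{Pat,HP}. For real programs with smooth equality constraints, \cite[Theorem 3.4]{BVB} also bounds the number of negative eigenvalues of the dual matrix at a low-rank critical point. The second is Ball's complex plank theorem \cite{Ball}, together with the maximum principle proofs of Ortega-Moreno \cite{OM} and of Glazyrin, Karasev and Polyanskii \cite{GKP1,GKP2}.

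The paper is organized around the following results.
\begin{itemize}
\item For every stream limit $r$, we characterize the efficient strategies of one transmitter by an eigenspace whose position in the spectrum is bounded (Section \ref{sec:gain}, Theorem \ref{thm:index}). The bound is optimal for all $N,M,J,r$ and needs no regularity assumption. The number of streams that avoids all loss follows (Theorem \ref{thm:rho}). It delimits the range in which \cite[Theorem 2]{MJ} is correct.
\item We determine which fractions of the useful gains $r$ streams can always retain (Theorem \ref{thm:plank}). The proof extends Ball's theorem from lines to subspaces of any dimension and gives a randomized algorithm. We also find the worst-case loss for all $N,M,J,r$ up to absolute constants (Theorem \ref{thm:order}).
\item We transfer these results to the network (Section \ref{sec:pareto}, Theorem \ref{thm:net}). Section \ref{sec:app} applies them to multigroup multicasting and cognitive radio, and Section \ref{sec:mimo} treats multi-antenna receivers.
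\end{itemize}

\subsubsection*{Notations}
We write $A\succeq B$ if $A-B$ is positive semidefinite, and $\|\cdot\|$ for the Euclidean or spectral norm. The number of positive eigenvalues of a Hermitian matrix $A$, with multiplicity, is $n_+(A)$. The standard basis vectors are $\delta_1,\delta_2,\dots$, and $\ii^2=-1$. The simplex $\{\lambda\in\R_+^K:\sum_\ell\lambda_\ell=1\}$ is denoted by $\Lambda$.

\section{System and Channel Model}

The model is that of \cite{MJ}, with a limit on the number of streams. Transmitter $k\in\{1,\dots,T\}$ has $N_k$ antennas and an arbitrary channel $h_{k\ell}\in\C^{N_k}$ to the single-antenna receiver $\ell\in\{1,\dots,K\}$. It has $M_k\ge1$ intended receivers, marked by $e_{k,\ell}=+1$, and $J_k=K-M_k$ unintended ones, marked by $e_{k,\ell}=-1$. With at most $r$ streams, its covariance matrix belongs to
\[
\cS_k^r=\{Q\in\C^{N_k\times N_k}:Q\succeq0,\ \tr Q\le1,\ \rank Q\le r\}.
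\]
We write $\cS_k$ when the rank is unrestricted. The power gain at receiver $\ell$ is $x_{k,\ell}(Q_k)=h_{k\ell}^HQ_kh_{k\ell}$.

\subsection{Assumptions on Performance Measure}
\begin{assumption}\label{as}
The utility $u_\ell(x_{1,\ell},\dots,x_{T,\ell})$ is nondecreasing in $x_{k,\ell}$ if $e_{k,\ell}=+1$ and nonincreasing in $x_{k,\ell}$ if $e_{k,\ell}=-1$.
\end{assumption}

Let $\cU$ be the set of utility tuples obtained with $Q_k\in\cS_k$. Let $\cU(r_1,\dots,r_T)$ be the set obtained with $Q_k\in\cS_k^{r_k}$. A tuple is \emph{Pareto optimal} in a region if no other tuple of that region is at least as large in every component.

\subsection{Example Setting}\label{sec:ex}
One transmitter with two antennas multicasts to four receivers with $u_\ell=x_\ell$. With $\omega=\exp(2\pi\ii/3)$, the channels are
\[
h_1=(1,0)^T,\qquad h_\ell=(1,\sqrt2\,\omega^\ell)^T/\sqrt3,\quad \ell=2,3,4 .
\]
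Since $\sum_\ell h_\ell h_\ell^H=2I$, the gains sum to $2\tr Q\le2$. The tuple $(\frac12,\frac12,\frac12,\frac12)$ achieved by $Q=I/2$ is therefore Pareto optimal. The four gains determine $Q_{11}$, $\tr Q$ and $Q_{12}$, so no beamformer achieves this tuple.

Thus \cite[Theorem 2]{MJ} fails in this setting. By compactness, the smallest gain of a beamformer is bounded away from $\frac12$. The failure therefore persists if we add two antennas and perturb the channels slightly to make them linearly independent. The argument in \cite{MJ} shows that each supporting hyperplane of the gain region contains a rank-one point. It does not reach the other points of a flat face.

\section{Power Gain Region}\label{sec:gain}

We now fix one transmitter and drop its index. Put $x(Q)=(x_1(Q),\dots,x_K(Q))$, and define the gain regions $\Omega^r=x(\cS^r)$ and $\Omega=x(\cS)$.

\begin{definition}
A tuple $x$ \emph{covers} $x'$ if $e_\ell x_\ell\ge e_\ell x'_\ell$ for all $\ell$. A point of $\Omega^r$ is \emph{efficient} if no other point of $\Omega^r$ covers it. The efficient points form the set $\partial^e\Omega^r$.
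\end{definition}

Every point of $\Omega^r$ is covered by an efficient one: maximize $\sum_\ell e_\ell x_\ell$ over the compact set of points that cover it. As in \cite{MJ}, let
\[
Z(\lambda)=\sum_{\ell=1}^K\lambda_\ell e_\ell h_\ell h_\ell^H,\qquad\lambda\in\Lambda .
\]
The region $\Omega^r$ need not be convex, and the principal eigenspace of $Z(\lambda)$ need not suffice. The next theorem states exactly how many eigenvalues may have to be skipped. Define
\begin{equation}\label{eq:q}
q=\max\left\{0,\ \min\left\{N-r-\sigma,\ M-r,\ \left\lfloor\frac{K-1-r^2}{2r}\right\rfloor\right\}\right\},
\qquad \sigma=\begin{cases}1,&J<r,\\0,&J\ge r.\end{cases}
\end{equation}

\begin{theorem}\label{thm:index}
Let $N,M,r\ge1$ and $J\ge0$.
\begin{itemize}
\item[(a)] Every point of $\partial^e\Omega^r$ is achieved by some $Q\in\cS^r$ for which there are $\lambda\in\Lambda$ and $\mu\ge0$ with
\begin{equation}\label{eq:char}
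Z(\lambda)Q=\mu Q,\qquad \mu(1-\tr Q)=0,\qquad n_+\big(Z(\lambda)-\mu I\big)\le q .
\end{equation}
\item[(b)] If $q\ge1$, there are channels for which (a) is false with $q-1$ in place of $q$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendices \ref{app:a} and \ref{app:b}.
\end{IEEEproof}

For $r=1$, an efficient beamformer can thus be chosen as an eigenvector for one of the $q+1\le\max\{1,\min\{M,\lfloor K/2\rfloor\}\}$ largest eigenvalues of $Z(\lambda)$. Full power is used if that eigenvalue is positive. If the eigenvalue is multiple, $\lambda$ fixes the eigenspace but not the strategy within it.

It remains to compare $\Omega^r$ with $\Omega$. The outcome depends on how $r$ relates to
\[
\rho=\min\{N,\ M,\ \lfloor\sqrt K\rfloor\}.
\]

\subsection{The number of streams satisfies $r\ge\rho$}

\begin{theorem}\label{thm:rho}
The equality $\partial^e\Omega^r=\partial^e\Omega$ holds for all channels if and only if $r\ge\rho$. In that case $q=0$, and every point of $\Omega$ is covered by a point of $\Omega^r$.
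\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:rho}.
\end{IEEEproof}

The sufficiency of $\rho$ streams is known in substance from \cite{Pat,HP}; here it follows from the proof of Theorem \ref{thm:index}. The choice within a multiple eigenspace can be avoided at the price of an arbitrarily small error, by the entropy smoothing of \cite{Nes}.

\begin{lemma}\label{lem:soft}
For $\beta>0$, let $Q^\beta(\lambda)=\exp(\beta Z(\lambda))/(1+\tr\exp(\beta Z(\lambda)))\in\cS$. For every $Q\in\cS$ there is $\lambda\in\Lambda$ such that $e_\ell x_\ell(Q^\beta(\lambda))\ge e_\ell x_\ell(Q)-\beta^{-1}\ln(N+1)$ for all $\ell$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:soft}.
\end{IEEEproof}

\subsection{The number of streams satisfies $r<\rho$}

A loss is now unavoidable. We measure it by the fractions $t_\ell$ of the useful gains that survive when no interference is allowed to grow:
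\begin{equation}\label{eq:frac}
x_\ell(Q')\ge t_\ell\,x_\ell(Q)\ \text{ if }e_\ell=+1,\qquad x_\ell(Q')\le x_\ell(Q)\ \text{ if }e_\ell=-1 .
\end{equation}
The next two theorems do not require $r<\rho$.

\begin{theorem}\label{thm:plank}
Assign a number $t_\ell\in[0,1]$ to each intended receiver.
\begin{itemize}
\item[(a)] If $\sum_\ell t_\ell\le r$, then for all channels and every $Q\succeq0$ there is $Q'$ of rank at most $r$ that satisfies $0\preceq Q'\preceq Q$ and \eqref{eq:frac}.
\item[(b)] If $\sum_\ell t_\ell>r$ and $N\ge M$, then there are a finite $J$, channels and $Q\in\cS$ such that no $Q'\in\cS^r$ satisfies \eqref{eq:frac}.
\item[(c)] For $r<M$ and $0<\epsilon<1$, a randomized algorithm finds $Q'$ as in (a) with all $t_\ell=(1-\epsilon)r/M$. The expected number of its steps is at most $2M(1+\ln M)/\epsilon^2$, and each step is an explicit update of one beam.
\end{itemize}
\end{theorem}
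\begin{IEEEproof}
See Appendix \ref{app:plank}.
\end{IEEEproof}

Geometrically, part (a) says that for any unit vectors $v_\ell\in\C^d$ there is an orthogonal projector $P$ of rank at most $r$ with $\|Pv_\ell\|^2\ge t_\ell$ for all $\ell$. The case $r=1$ is Ball's theorem \cite{Ball}. The case $r=d-1$ with equal weights appears in \cite{GKP2}, where a product of determinants is maximized. Our proof uses this device and the one-variable argument of \cite{OM,GKP1}.

Part (b) needs many antennas and many unintended receivers. To cover the remaining range, we fix all four parameters.

\begin{definition}
Let $\gamma=\gamma(N,M,J,r)$ be the largest number in $[0,1]$ such that, for all channels and all $Q\in\cS$, some $Q'\in\cS^r$ satisfies \eqref{eq:frac} with all $t_\ell=\gamma$.
\end{definition}

By Theorems \ref{thm:rho} and \ref{thm:plank}, $\gamma=1$ exactly when $r\ge\rho$, and always $\gamma\ge\min\{1,r/M\}$. Moreover, $\inf_J\gamma=r/M$ whenever $N\ge M\ge r$.

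\begin{theorem}\label{thm:order}
Let $r<\min\{N,M\}$ and $n=\min\{N,M,r+\ln(J+1)\}$. Then
\[
\frac1{90}\cdot\frac rn\Big(\frac nM\Big)^{1/r}\ \le\ \gamma(N,M,J,r)\ \le\ 2^{17}\cdot\frac rn\Big(\frac nM\Big)^{1/r}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:order}.
\end{IEEEproof}

The constants are not optimized, and we do not determine $\gamma$ exactly for all parameters. Already for $N=2$, $r=1$ and $J\to\infty$, doing so amounts to covering the sphere $S^2$ optimally by $M$ equal caps.

\section{Pareto Boundary Characterization}\label{sec:pareto}

We return to the full network. The quantities $Z_k,q_k,\rho_k,\gamma_k$ refer to transmitter $k$ with stream limit $r_k$.

\begin{theorem}\label{thm:net}
Under Assumption \ref{as}, the following statements hold.
\begin{itemize}
\item[(a)] Every Pareto optimal point of $\cU(r_1,\dots,r_T)$ is achieved by matrices $Q_k\in\cS_k^{r_k}$ that satisfy \eqref{eq:char} with $Z_k$, $q_k$ and some $\lambda_k\in\Lambda$, $\mu_k\ge0$.
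\item[(b)] If $r_k\ge\rho_k$ for all $k$, then $\cU(r_1,\dots,r_T)$ and $\cU$ have the same Pareto boundary.
\item[(c)] Any strategies $Q_k\in\cS_k$ can be replaced by strategies in $\cS_k^{r_k}$ that increase no interference gain and retain a fraction $\gamma_k\ge\min\{1,r_k/M_k\}$ of each useful gain of transmitter $k$.
\end{itemize}
Already for $T=1$, none of $q_k,\rho_k,\gamma_k$ can be improved, whatever the values of $N_k,M_k,J_k,r_k$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:net}.
\end{IEEEproof}

In particular, the conclusion of \cite[Theorem 2]{MJ} is guaranteed for a transmitter exactly when $\rho_k=1$, that is, when $N_k=1$, $M_k=1$ or $K\le3$.

The matrices $Z_k$ still depend on $T(K-1)$ real parameters. By Lemma \ref{lem:soft}, these parameters alone reach the unrestricted efficient gains to any accuracy. This dimension cannot be lowered for general utilities. To see this, let every transmitter serve all receivers over orthonormal channels, and choose any points $x_k^*$ in the interior of $\Lambda$. For $u_\ell=\min_kx_{k,\ell}/x^*_{k,\ell}$, the tuple $(1,\dots,1)$ is Pareto optimal and is achieved only by the gains $x_k^*$.

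\subsection{Example Revisited}
In Section \ref{sec:ex} we have $\rho=2$. Equal weights give $Z(\lambda)=I/2$, and $Q=I/2$ satisfies \eqref{eq:char}. For $r=1$ we have $q=0$. Principal eigenvectors therefore describe all efficient beamformers in this example, although beamformers miss part of the Pareto boundary.

If two of the four receivers are unintended instead, then $q=1$, and some channels require the second eigenvector. For a larger system with $N=M=16$ and $J=20$, the limits $r=1,\dots,6$ give $q=15,7,4,2,1,0$.

\section{Applications}\label{sec:app}

\subsection{Multigroup Multicasting}
Treat each multicast group as a virtual transmitter. Let $(Q_k)$ solve the semidefinite relaxation of the max-min SINR problem under any constraints of the form $\sum_k\tr(A_{ik}Q_k)\le b_i$ with $A_{ik}\succeq0$. This includes per-antenna and interference constraints.

The matrices $Q_k'\preceq Q_k$ of Theorem \ref{thm:plank} satisfy all these constraints. With $r\le M_k$ streams, each user of group $k$ retains at least $r/M_k$ of its SINR, and so loses at most $\log_2(M_k/r)$ bits of rate. This guarantee depends neither on the other groups nor on the number of constraints. For one group and one stream, it replaces the factor $1/(8M)$ of \cite{LSTZ} by $1/M$.

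\subsection{Underlay Cognitive Radio}
Let a secondary transmitter maximize $\tau$ subject to $x_\ell\ge\tau c_\ell$ at its $M$ users and $x_\ell\le b_\ell$ at $J$ primary receivers. By its definition, $\gamma$ is the worst ratio between the $r$-stream optimum and the relaxed optimum.

For one stream, $\gamma\ge1/M$ for every $J$, so the factor $\log J$ in the guarantees of \cite{JWSM,WSPM} is unnecessary in this model. For two streams and $N,M\ge3$, the exact order is $(M\min\{N,M,2+\ln(J+1)\})^{-1/2}$. The factor $\log J$ is thus replaced by at most its square root.

\section{Extension to Multiple Antennas at the Receivers}\label{sec:mimo}

Let receiver $\ell$ have $R_\ell$ antennas and channel matrices $H_{k\ell}\in\C^{R_\ell\times N_k}$. Replace the gains by the matrices $H_{k\ell}Q_kH_{k\ell}^H$, and read Assumption \ref{as} in the order $\succeq$. This covers the log-determinant rate. It also covers the SINR of the linear minimum mean square error receiver, which is excluded in \cite[Section VI]{MJ}.

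\begin{corollary}\label{cor}
Theorem \ref{thm:net}(a) remains valid with $Z_k=\sum_\ell e_{k,\ell}H_{k\ell}^H\Lambda_{k\ell}H_{k\ell}$, where $\Lambda_{k\ell}\succeq0$ and $\sum_\ell\tr\Lambda_{k\ell}=1$. Here $q_k$ is given by \eqref{eq:q} with $\sigma=0$, with $M$ replaced by $\sum_{\ell:e_{k,\ell}=1}R_\ell$, and with $K$ replaced by $\sum_\ell R_\ell^2$.
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:cor}.
\end{IEEEproof}

We make no claim that this bound is optimal for multi-antenna receivers.

\section{Conclusions}
The eigenvector description of efficient transmission extends to multicast transmitters and to any number of streams, provided that the principal eigenspace is replaced by one of the $q+1$ leading ones. For single-antenna receivers the value \eqref{eq:q} is optimal in every case. With $\min\{N,M,\lfloor\sqrt K\rfloor\}$ streams nothing is lost. With fewer streams, a fraction $r/M$ of every useful gain can be kept, and this is the best guarantee that is independent of $N$ and $J$. For given $N$ and $J$, the worst-case loss is determined up to absolute constants.

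\appendices

\section{Proof of Theorem \ref{thm:index}(a)}\label{app:a}

For a subspace $\cL\subseteq\C^N$, let $\cP_r(\cL)$ be the cone of positive semidefinite matrices of rank at most $r$ with column space in $\cL$. Suppose that $Q\in\cP_r(\cL)$ has rank $r$ and $\dim\cL=r+m$. Split $\cL$ into the column space of $Q$ and its orthogonal complement. A Hermitian matrix $X$ on $\cL$ then has blocks $X_\parallel$, $X_\times$, $X_\perp$ of sizes $r\times r$, $m\times r$, $m\times m$. We identify $X_\perp$ with the matrix whose other blocks vanish.

The space $\cT=\{\Delta=\Delta^H:\Delta_\perp=0\}$ has real dimension $D=r^2+2rm$. A Hermitian $Y$ on $\cL$ satisfies $YQ=0$ if and only if $\tr(Y\Delta)=0$ for all $\Delta\in\cT$. Near $Q$, the cone $\cP_r(\cL)$ has the chart
\begin{equation}\label{eq:chart}
X=Q+\Delta+X_\perp,\qquad \Delta\in\cT,\qquad X_\perp=\Delta_\times(Q_\parallel+\Delta_\parallel)^{-1}\Delta_\times^H=O(\|\Delta\|^2).
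\end{equation}

\begin{lemma}\label{lem:par}
Let $m\ge1$, and let $\Theta:\cP_r(\cL)\to\R^D$ be continuous, proper and not surjective. If $\Theta$ has an invertible differential at $Q$ in the chart \eqref{eq:chart}, then $\Theta(X)=\Theta(Q)$ for some $X\ne Q$.
\end{lemma}
\begin{IEEEproof}
The one-point compactification of $\cP_r(\cL)$ is a compact semialgebraic set. It is a $D$-dimensional manifold away from the point at infinity and the matrices of rank below $r$. These exceptional points form a set of dimension $D-2m-1\le D-3$.

Triangulate with this set as a subcomplex \cite[Theorem 9.2.1]{BCR}. Each $(D-1)$-simplex is a face of exactly two $D$-simplices, so the sum of all $D$-simplices is a cycle modulo $2$. The proper map $\Theta$ extends to a map into $S^D$ that is not surjective. Hence the cycle is sent to $0\in H_D(S^D;\mathbb Z_2)$.

If $Q$ were the only preimage of $\Theta(Q)$, this class would equal the local degree at $Q$ modulo $2$, by excision as in \cite[Section 2.2]{Hat}. That degree is $\pm1$ because the differential is invertible, a contradiction.
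\end{IEEEproof}

Define the linear map $\phi(X)=(-\tr X,e_1x_1(X),\dots,e_Kx_K(X))$. For a probability vector $\nu=(\nu_0,\dots,\nu_K)$, put
\[
Y(\nu)=\sum_{\ell\ge1}\nu_\ell e_\ell h_\ell h_\ell^H-\nu_0I,\qquad\text{so that}\quad \nu\cdot\phi(X)=\tr(Y(\nu)X).
\]
Fix $x^*\in\Omega$ and $\beta>0$, and let
\[
f_0(X)=1-\tr X,\qquad f_\ell(X)=e_\ell(x_\ell(X)-x_\ell^*),\qquad \psi(X)=\sum_{\ell=0}^K\exp(-\beta f_\ell(X)).
\]
The term $\ell=0$ makes $\psi$ coercive, so $\psi$ attains its minimum on $\cP_r(\C^N)$. Let $Q_\beta$ be a minimizer of least rank, and put $\nu^\beta_\ell=\exp(-\beta f_\ell(Q_\beta))/\psi(Q_\beta)>0$. Let $q_0$ be the number \eqref{eq:q} with $\sigma=0$.

\begin{lemma}\label{lem:pen}
We have $Y(\nu^\beta)Q_\beta=0$ and $n_+(Y(\nu^\beta))\le q_0$. If $n_+(Y(\nu^\beta))\ge1$, then $\rank Q_\beta=r$.
\end{lemma}
\begin{IEEEproof}
Write $Q,\nu,Y$ for short, and let $m=n_+(Y)$. The gradient of $\psi$ at $Q$ is $-\beta\psi(Q)Y$. Stationarity along $(I+\epsilon Y)Q(I+\epsilon Y)$ gives $\tr(YQY)=0$, so $YQ=0$. If $\rank Q<r$, then $Q+\epsilon yy^H$ is admissible for every $y$ and $\epsilon>0$, so $Y\preceq0$.

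Now assume $m\ge1$, so that $\rank Q=r$. Let $\cL$ be spanned by the columns of $Q$ and the eigenvectors of $Y$ with positive eigenvalues. On $\cL$ we have $Y=\diag(0,Y_\perp)$ with $Y_\perp\succ0$. Clearly $r+m\le N$. The form $Y+\nu_0I$ is positive definite on $\cL$ and nonpositive on the orthogonal complement of the intended channels. Hence $r+m\le M$. It remains to show $D\le K-1$.

\emph{(i) No $X\in\cP_r(\cL)$ other than $Q$ has $x(X)=x(Q)$.} For such an $X$,
\[
0\le\tr(YX)=\tr(Y(X-Q))=\nu_0(\tr Q-\tr X).
\]
Since $Q$ minimizes $\psi$, we cannot have $\tr X<\tr Q$. Thus the traces agree and $\tr(YX)=0$, so the column space of $X$ lies in that of $Q$. The function $\psi$ is constant on the line through $Q$ and $X$. As $X-Q$ is nonzero and traceless, this line leaves the semidefinite cone at a matrix of rank below $r$. This contradicts the choice of $Q$.

\emph{(ii) The map $x$ is injective on $\cT$.} Let $\Delta\in\cT$ with $x(\Delta)=0$. From $\tr(Y\Delta)=0$ and $\nu_0>0$ we get $\phi(\Delta)=0$. Insert $\epsilon\Delta$ in \eqref{eq:chart}. Then
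\[
\psi(X)=\psi(Q)-\beta\psi(Q)\,\epsilon^2\tr(Y_\perp\Delta_\times Q_\parallel^{-1}\Delta_\times^H)+O(\epsilon^3).
\]
Minimality forces $\Delta_\times=0$. Then $Q+\epsilon\Delta\in\cP_r(\cL)$ has the same gains as $Q$, and (i) gives $\Delta=0$.

By (ii), $D\le K$. Suppose $D=K$. The map $x:\cP_r(\cL)\to\R^K$ is proper, because $\sum_{\ell\ge1}\nu_\ell e_\ell x_\ell(X)\ge\nu_0\tr X$. It is not surjective, because gains are nonnegative. Its differential at $Q$ is invertible by (ii). Lemma \ref{lem:par} then contradicts (i).
\end{IEEEproof}

\emph{Passage to the limit.} Let $x^*=x(Q^*)\in\partial^e\Omega^r$ with $Q^*\in\cS^r$. From $\psi(Q_\beta)\le\psi(Q^*)\le K+1$ we obtain
\begin{equation}\label{eq:slack}
f_\ell(Q_\beta)\ge-\beta^{-1}\ln(K+1),\qquad \ell=0,\dots,K .
\end{equation}
Along a sequence $\beta\to\infty$, the pairs $(Q_\beta,\nu^\beta)$ converge to some $(Q,\nu)$. Then $Q\in\cS^r$ and $x(Q)$ covers $x^*$, so $x(Q)=x^*$. Also $Y(\nu)Q=0$, and $n_+(Y(\nu))\le q_0$ because $n_+$ is lower semicontinuous.

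If $\tr Q<1$, then $f_0(Q_\beta)$ has a positive limit while $f_1(Q_\beta)\to0$. Hence $\nu^\beta_0/\nu^\beta_1\to0$ and $\nu_0=0$. If $\tr Q=1$, then $Y(\nu)Q=0$ excludes $\nu_0=1$. In both cases $\lambda_\ell=\nu_\ell/(1-\nu_0)$ and $\mu=\nu_0/(1-\nu_0)$ satisfy \eqref{eq:char} with $q_0$ in place of $q$.

\emph{The case $q<q_0$.} Here $J<r$ and $q+1=q_0=N-r$. If $n_+(Y(\nu^\beta))\le q$ along a subsequence, we are done. Otherwise, for all large $\beta$ in the sequence, we have $\rank Q_\beta=r$ and $\cL=\C^N$ in Lemma \ref{lem:pen}. In particular, the intended channels span $\C^N$.

This forces $\tr Q=1$. Indeed, as $J<r$, there is $y\ne0$ orthogonal to all unintended channels, and we may take $y$ in the column space of $Q$ if $\rank Q=r$. If $\tr Q<1$, then $Q+\epsilon yy^H\in\cS^r$ would contradict the efficiency of $x^*$.

It now suffices to find, for each such $\beta$, a probability vector $\tilde\nu$ with $Y(\tilde\nu)Q_\beta=0$ and $n_+(Y(\tilde\nu))<N-r$. A limit of these vectors gives \eqref{eq:char} as above. Suppose that no $\tilde\nu$ exists, and take blocks relative to $Q_\beta$.

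Let $B=B_\perp\succeq0$ be nonzero. If the affine space $\phi(B+\cT)$ missed the open positive orthant, separation would give a probability vector $\tilde\nu$ with $\tr(Y(\tilde\nu)(B+\Delta))\le0$ for all $\Delta\in\cT$. Then $Y(\tilde\nu)Q_\beta=0$ and $Y(\tilde\nu)_\perp$ is not positive definite, contrary to our assumption. So there is $\Gamma(B)\in\cT$ with $\phi(B+\Gamma(B))>0$ componentwise. This condition is open in $B$ and convex in $\Gamma(B)$. A partition of unity on the compact set $\{\tr B=1\}$ lets us choose $\Gamma$ continuous and positively homogeneous, with $\Gamma(0)=0$. Define
\[
\Theta(X)=X-Q_\beta-X_\perp-\Gamma(X_\perp)\in\cT,\qquad X\in\cP_r(\C^N).
\]
The first component of $\phi$ gives $\tr\Theta(X)\ge\tr X-\tr Q_\beta$, so $\Theta$ is proper and not surjective. By \eqref{eq:chart}, its differential at $Q_\beta$ is the identity. Lemma \ref{lem:par} yields $X\ne Q_\beta$ with $X-Q_\beta=X_\perp+\Gamma(X_\perp)$. Then $X_\perp\neq0$ and $\phi(X)>\phi(Q_\beta)$, so $\psi(X)<\psi(Q_\beta)$. This is a contradiction.

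\section{Proof of Theorem \ref{thm:index}(b)}\label{app:b}

We specify vectors $g_\ell$ and a matrix $C\succ0$, and set $h_\ell=C^{-1/2}g_\ell$ and $Q=C^{1/2}XC^{1/2}$. In these coordinates the gains are $x_\ell(X)=g_\ell^HXg_\ell$ and the power is $\tr(CX)$. With $A(\lambda)=\sum_\ell\lambda_\ell e_\ell g_\ell g_\ell^H$, the first condition in \eqref{eq:char} becomes $(A(\lambda)-\mu C)X=0$. Moreover, $n_+(Z(\lambda)-\mu I)=n_+(A(\lambda)-\mu C)$.

Let $d=r+q$ and $D=r^2+2rq$, so that $d\le M$ and $D+1\le K$. Let $X_0=\diag(I_r,0_q)$, and take blocks and $\cT$ relative to $X_0$. We use $D$ \emph{basic vectors}
\begin{equation}\label{eq:basic}
\delta_a,\qquad \delta_a+\tau_{ab}\delta_b,\qquad\delta_a+\ii\tau'_{ab}\delta_b\qquad(a\le r,\ a<b\le d),
\end{equation}
with nonzero real $\tau_{ab},\tau'_{ab}$, and one further vector $g$. Their receivers are partly prescribed below and otherwise arbitrary, except that at least one is unintended if $J\ge1$. Each of the remaining $K-D-1$ receivers gets a copy of a channel of its own type. This only merges weights in $A(\lambda)$, so we ignore these receivers.

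The basic gains define a linear bijection $\cT\to\R^D$. This has two consequences.
\begin{itemize}
\item[(P1)] If $\sum_\ell c_\ell g_\ell g_\ell^HX_0=0$ for real $c_\ell$, with the sum over the basic vectors, then all $c_\ell=0$.
\item[(P2)] Fix $c>0$. If $X\in\cP_r(\C^d)$ is close enough to $X_0$ and $|x_\ell(X)-x_\ell(X_0)|\le c\tr X_\perp$ for all basic vectors, then $X=X_0$. Indeed, in \eqref{eq:chart} we then have $\|\Delta\|=O(\tr X_\perp)=O(\|\Delta\|^2)$.
\end{itemize}
Call $X\succeq0$ a \emph{competitor} if it has rank at most $r$, obeys the power constraint, and $x(X)$ covers $x(X_0)$. In each of two cases we show that $X_0$ is the only competitor, so that $x(X_0)$ is efficient. We also show that every admissible pair $(\lambda,\mu)$ gives exactly $q$ positive eigenvalues.

\emph{Case 1: $N=d$.} By \eqref{eq:q}, $J\ge r$. Let $g$ have entries $\exp(\ii a/d)$, $a=1,\dots,d$. Assign $g$ and the $d-1$ vectors $\delta_1+\tau_{1b}\delta_b$ to intended receivers. Assign $\delta_1,\dots,\delta_r$ to unintended ones.

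Give $g$ weight $1$. For each pair $(a,b)$ in \eqref{eq:basic}, choose the signed weights $c,c'$ of its two vectors so that
\[
c\,\tau_{ab}+\ii\,c'\tau'_{ab}=-\exp(\ii(b-a)/d).
\]
This cancels the entry $(b,a)$ of $gg^H$. Both $c$ and $c'$ are nonzero, and we choose the signs of $\tau_{ab},\tau'_{ab}$ so that they match the signs $e_\ell$ of the receivers. Let $|\tau_{1b}|=\theta^2$, and let all other $\tau,\tau'$ have modulus $\theta$.

Consider the weighted sum of the outer products used so far, for large $\theta$. Its first diagonal entry is $1+O(1/\theta)$. Its other diagonal entries are positive and of order $\theta^2$. Its off-diagonal entries vanish in the first $r$ rows and columns, and have modulus $1$ elsewhere. We cancel the first $r$ diagonal entries using the unintended vectors $\delta_a$. This gives positive weights $\lambda^0$ with
\[
A:=A(\lambda^0)=\diag(0_r,A_\perp),\qquad A_\perp\succ0 .
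\]
Let $C=\diag(I_r/(2r),sI_q)$. A competitor satisfies
\[
\sum_\ell\lambda_\ell^0|x_\ell(X)-x_\ell(X_0)|=\tr(A_\perp X_\perp),\qquad \tr X_\perp\le1/s .
\]
Hence $X-X_0=O(1/s)$, and (P2) gives $X=X_0$ for large $s$.

Since $\tr(CX_0)=1/2$, \eqref{eq:char} requires $\mu=0$ and $A(\lambda)X_0=0$. Subtract from $\lambda$ the multiple of $\lambda^0$ that cancels the weight of $g$. Then (P1) shows that $\lambda$ is a positive multiple of $\lambda^0$. Thus $n_+(A(\lambda))=q$.

\emph{Case 2: $N>d$.} We work in $\C^{d+1}$. Let all $\tau,\tau'$ equal $1$, and let
\[
g=\delta_1+\frac1{2q}\sum_{b=r+1}^d\delta_b+\delta_{d+1}.
\]
We first show that $X_0$ is the only $X\in\cP_r(\C^d)$ with the gains of $X_0$. The basic gains force $X_\parallel=I_r$ and $X_{ab}=-(1-\ii)X_{bb}/2$ for $a\le r<b$. The rank condition gives $X_\perp=X_\times X_\times^H$. Hence $X_{bb}=rX_{bb}^2/2$, and so $X_{bb}\in\{0,2/r\}$. With $S=\tr X_\perp/(2q)\le1/r$, the gain of $g$ is $1-S+rS^2/2$. This equals $1$ only if $S=0$, that is, only if $X=X_0$.

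Assign $\delta_1,\dots,\delta_r$ and $\delta_1+\delta_b$, $r<b\le d$, to intended receivers with weight $1$. Give all other vectors positive weights so small that $A=A(\lambda^0)$ is positive definite on $\C^d$. Put
\[
C=A-\diag(0_r,\epsilon I_q,-s).
\]
For a fixed large $s$, this matrix is positive definite uniformly in small $\epsilon>0$. We take the power budget to be $\tr(CX_0)=\tr(AX_0)$, which only rescales $C$. Competitors are uniformly bounded and satisfy
\begin{equation}\label{eq:comp}
\sum_\ell\lambda_\ell^0|x_\ell(X)-x_\ell(X_0)|+sX_{d+1,d+1}\le\epsilon\tr X_\perp,
\end{equation}
where $X_\perp$ is the block with indices $r+1,\dots,d$.

As $\epsilon\to0$, every limit of competitors lies in $\cP_r(\C^d)$ and has the gains of $X_0$, so it equals $X_0$. For small $\epsilon$, (P2) therefore applies to the leading $d\times d$ block of any competitor. That block equals $X_0$, and \eqref{eq:comp} gives $X=X_0$.

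Since $CX_0=AX_0$, condition \eqref{eq:char} requires $A(\lambda-\mu\lambda^0)X_0=0$. The last row shows that the coefficient of $gg^H$ vanishes, and (P1) gives $\lambda=\mu\lambda^0$. Thus $\mu>0$, and $A(\lambda)-\mu C=\mu\diag(0_r,\epsilon I_q,-s)$ has $q$ positive eigenvalues.

If $N>d+1$, we pad the channels with zeros. The unique strategy already uses all the power on the first $d+1$ antennas, so it remains unique. The added eigenvalues of $Z(\lambda)$ are $0<\mu$.

\section{Proof of Theorem \ref{thm:rho}}\label{app:rho}

The condition $r\ge\lfloor\sqrt K\rfloor$ is equivalent to $K-1-r^2<2r$. Hence $r\ge\rho$ implies $q=q_0=0$. Let $x^*=x(Q^*)$ with any $Q^*\in\cS$. By Lemma \ref{lem:pen}, $Y(\nu^\beta)\preceq0$ and $Y(\nu^\beta)Q_\beta=0$. Since $\psi$ is convex, $Q_\beta$ minimizes it over all positive semidefinite matrices. So \eqref{eq:slack} holds again, and a limit of $Q_\beta$ lies in $\cS^r$ and covers $x^*$. It follows that $\Omega^r$ and $\Omega$ have the same efficient points.

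For the converse we use the coordinates of Appendix \ref{app:b} in $\C^\rho$. Assign $\delta_1,\dots,\delta_\rho$ to intended receivers with weight $1$. Assign $\delta_a+\delta_b$ and $\delta_a+\ii\delta_b$, $a<b\le\rho$, to $\rho^2-\rho$ other receivers, with positive weights so small that $C:=A(\lambda^0)\succ0$. All remaining channels and channel entries are zero.

Let $X_0=I_\rho/\tr C$. If $\tr(CX)\le1$ and $x(X)$ covers $x(X_0)$, then
\[
\sum_\ell\lambda^0_\ell|x_\ell(X)-x_\ell(X_0)|=\tr(CX)-1\le0 .
\]
These $\rho^2$ gains determine $X$, so $X=X_0$. Thus $x(X_0)$ is efficient in $\Omega$ and requires rank $\rho$.

\section{Proof of Lemma \ref{lem:soft}}\label{app:soft}

Let $\lambda$ minimize $\beta^{-1}\ln(1+\tr\exp(\beta Z(\lambda)))-\tr(Z(\lambda)Q)$ over $\Lambda$. The partial derivatives are $d_\ell=e_\ell(x_\ell(Q^\beta(\lambda))-x_\ell(Q))$. Optimality on the simplex gives, for every $\ell$,
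\[
d_\ell\ge\sum_j\lambda_jd_j=\tr(Z(\lambda)Q^\beta(\lambda))-\tr(Z(\lambda)Q).
\]
Let $a_0=0$, and let $a_1,\dots,a_N$ be the eigenvalues of $Z(\lambda)$. The second trace is at most $\max_ia_i$. The first equals $\sum_ip_ia_i$ for the probabilities $p_i\propto\exp(\beta a_i)$, and
\[
\sum_ip_ia_i=\beta^{-1}\Big(\ln\sum_i\exp(\beta a_i)+\sum_ip_i\ln p_i\Big)\ge\max_ia_i-\beta^{-1}\ln(N+1).
\]

\section{Proof of Theorem \ref{thm:plank}}\label{app:plank}

\emph{(a)} Intended receivers with $x_\ell(Q)=0$ can be ignored. For the others, let $v_\ell=Q^{1/2}h_\ell/\sqrt{x_\ell(Q)}$. These are unit vectors, and we identify their span with $\C^d$, $d\le M$. If $W$ has at most $r$ orthonormal columns, then $Q'=Q^{1/2}WW^HQ^{1/2}$ satisfies $Q'\preceq Q$ and $x_\ell(Q')=\|W^Hv_\ell\|^2x_\ell(Q)$. We therefore need $\|W^Hv_\ell\|^2\ge t_\ell$. If $d\le r$, we take a basis of $\C^d$. Assume $d>r$.

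The vertices of the polytope $\{t:0\le t_\ell\le1,\ \sum_\ell t_\ell\le r\}$ are the indicator vectors of sets $I$ with $|I|\le r$. Hence there are such sets and weights $\alpha_I>0$ with $\sum_I\alpha_I=1$ and $\sum_{I\ni\ell}\alpha_I=t_\ell$. Choose $U_I\in\C^{d\times r}$ with orthonormal columns whose span contains all $v_\ell$, $\ell\in I$. For $W\in\C^{d\times r}$ with orthonormal columns, define
\[
\Phi(W)=\sum_I\alpha_I\ln|\det(U_I^HW)|^2\le0 .
\]
This function is upper semicontinuous, depends only on the column space of $W$, and is finite almost everywhere.

Suppose that $\Phi(W)$ is finite and that $s:=\|W^Hv_\ell\|^2<t\le t_\ell$ for some $\ell$ and some $t<1$. If $W^Hv_\ell=0$, the determinants with $I\ni\ell$ vanish. Hence $s>0$. Choose an orthonormal basis of the column space of $W$ with
\[
w_1=WW^Hv_\ell/\sqrt s=\sqrt s\,v_\ell+\sqrt{1-s}\,y .
\]
Then $v_\ell,y,w_2,\dots,w_r$ are orthonormal. For $z\in\C$, let
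\[
W(z)=\Big[\frac{zv_\ell+y}{\sqrt{1+|z|^2}},\,w_2,\dots,w_r\Big].
\]
Then
\[
\Phi(W(z))=\sum_I\alpha_I\ln|p_I(z)|^2-\ln(1+|z|^2),
\]
where each $p_I$ is an affine function of $z$. Since $W(0)^Hv_\ell=0$, we have $p_I(0)=0$ whenever $\ell\in I$.

The current subspace corresponds to $z_0=\sqrt{s/(1-s)}$. Put $R=\sqrt{t/(1-t)}>z_0$ and $\kappa=z_0/R$. Draw $\xi$ uniformly from the unit circle, and update $W$ to $W(z)$ with
\begin{equation}\label{eq:update}
z=R\,\frac{\xi+\kappa}{1+\kappa\xi}.
\end{equation}
As a function of $\xi$, this is holomorphic on the closed unit disc, equals $z_0$ at $\xi=0$, and has modulus $R$ on the circle. By subharmonicity, $\E\ln|p_I(z)|\ge\ln|p_I(z_0)|$ for every $I$. For $I\ni\ell$ we have exactly $|p_I(z)|=|p_I(z_0)|R/z_0$. Therefore
\begin{equation}\label{eq:drift}
\E\,\Phi(W(z))-\Phi(W)\ \ge\ t\ln\frac{R^2}{z_0^2}-\ln\frac{1+R^2}{1+z_0^2}
=\int_s^t\frac{t-a}{a(1-a)}\,da\ \ge\ \frac{(t-s)^2}{2t}.
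\end{equation}
The right side is positive. A maximizer of $\Phi$ thus satisfies $\|W^Hv_\ell\|^2\ge t_\ell$ for all $\ell$.

\emph{(b)} An $\eta$-net of the unit sphere of $\C^d$ can be chosen with at most $(1+2/\eta)^{2d}$ points. For any such net and any $X\succeq0$,
\begin{equation}\label{eq:net}
\|X\|\le(1-\eta)^{-2}\max_{g\text{ in the net}}g^HXg .
\end{equation}
This follows by approximating a unit vector at which $\|X^{1/2}g\|$ is maximal.

Let the intended channels be $\delta_1,\dots,\delta_M$, let the unintended channels form an $\eta$-net in $\C^M$, and let $Q=\diag(I_M/M,0)$. Suppose that $Q'\in\cS^r$ satisfies \eqref{eq:frac}, and let $X$ be its leading $M\times M$ block. Then
\[
\sum_\ell t_\ell\le M\tr X\le Mr\|X\|\le r(1-\eta)^{-2},
\]
which is false for small $\eta$.

\emph{(c)} We use the notation of (a) with $t=t_\ell=r/M$ and $d>r$. Start from a uniformly distributed $W_0$. While some $\ell$ has $\|W^Hv_\ell\|^2<(1-\epsilon)t$, perform the update \eqref{eq:update}. The function $\Phi$ is needed only for the analysis.

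Each $|\det(U_I^HW_0)|^2$ is distributed as $\det(G_1^HG_1)/\det(G^HG)$, where $G$ is a standard complex Gaussian $d\times r$ matrix and $G_1$ consists of its first $r$ rows. The two determinants are products of Gamma variables with shapes $1,\dots,r$ and $d-r+1,\dots,d$, respectively. Raising a shape from $j$ to $j+1$ raises the expected logarithm by $1/j$. Hence $\E\Phi(W_0)\ge-r(1+\ln M)$.

By \eqref{eq:drift}, each update increases $\Phi$ by at least $\epsilon^2r/(2M)$ in conditional expectation. Since $\Phi\le0$, the expected number of updates among the first $j$ rounds is at most $2M(1+\ln M)/\epsilon^2$ for every $j$. Letting $j\to\infty$ proves the claim.

\section{Proof of Theorem \ref{thm:order}}\label{app:order}

Write $F(a)=(r/a)(a/M)^{1/r}$. This function is nonincreasing, and $F(a/8)\le8F(a)$.

\emph{Lower bound.} If $r=1$ or $n=M$, then $F(n)=r/M$ and Theorem \ref{thm:plank}(a) applies. So let $r\ge2$ and $n\in\{N,r+\ln(J+1)\}$. We draw $r-1$ streams at random, as in \cite{SYZ}, and use the last stream to repair the deficits.

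Define $v_\ell$ as in Appendix \ref{app:plank}, now for all receivers with $x_\ell(Q)>0$. The other receivers satisfy \eqref{eq:frac} automatically below. Let $G\in\C^{N\times(r-1)}$ be standard complex Gaussian. Then $\chi_\ell=\|G^Hv_\ell\|^2$ is Gamma distributed with shape $r-1$, so
\[
\Pr(\chi_\ell\le a)\le a^{r-1}/(r-1)!,\qquad \E\exp(\chi_\ell/2)=2^{r-1}.
\]
Put $\tau=(r!\,n/M)^{1/r}\ge nF(n)/\mathrm e$. For intended receivers, put $s_\ell=\max\{0,\tau-\chi_\ell\}$. Then
\[
\E s_\ell=\int_0^\tau\Pr(\chi_\ell\le a)\,da\le\tau^r/r!=n/M .
\]
By the rank-one case of Appendix \ref{app:plank}(a), after rescaling, there is $z$ with $\|z\|^2\le\sum_\ell s_\ell$ and $|v_\ell^Hz|^2\ge s_\ell$ for all intended $\ell$.

Let $B$ be the maximum of $\tr(G^HQG)$ and the values $\chi_\ell$ at the unintended receivers. By convexity, $\E\exp(\tr(G^HQG)/2)\le2^{r-1}$. Jensen's inequality gives
\[
\E B\le2\ln((J+1)2^{r-1})\le2(r+\ln(J+1)).
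\]
Also $B\le\|GG^H\|$. Using \eqref{eq:net} with $\eta=1/2$, the same argument gives $\E B\le8\ln(5^{2N}2^{r-1})\le32N$. Thus $\E B\le32n$ for both values of $n$, and some $G$ has $B+\sum_\ell s_\ell\le33n$. The matrix
\[
Q'=\frac1{33n}\,Q^{1/2}(GG^H+zz^H)Q^{1/2}
\]
then lies in $\cS^r$ and raises no interference. It retains a fraction $\tau/(33n)\ge F(n)/90$ of every useful gain.

\emph{Upper bound.} We need a set of channels that every singular covariance matrix nearly misses.

\begin{lemma}\label{lem:grid}
For every integer $L\ge r+1$ there is a set of at most $L$ unit vectors in $\C^{r+1}$ with the following property. For every singular $X\succeq0$, some $v$ in the set satisfies $v^HXv\le4000\,L^{-1/r}\tr X/(r+1)$.
\end{lemma}
\begin{IEEEproof}
Let $m=\lfloor L^{1/(2r)}/21\rfloor$. If $m<3$, then $L^{1/r}<4000$ and the standard basis suffices. Let $m\ge3$, so that $m\ge L^{1/(2r)}/28$.

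Take a unit null vector $z$ of $X$ whose largest entry $z_a$ is real and positive. Put $j=\lceil z_a\sqrt{r+1}\rceil$ and $\kappa=mj/z_a$. Since $z_a\sqrt{r+1}\ge1$, we have $m\sqrt{r+1}\le\kappa\le2m\sqrt{r+1}$. The entry $a$ of $\kappa z$ is the integer $mj$. Round the real and imaginary parts of the other entries to adjacent integers, independently and without bias. Call the result $y=\kappa z+\zeta$.

Then $\E\,y^HXy=\E\,\zeta^HX\zeta\le\tr X/2$. Also $\|\zeta\|\le\sqrt{2r}$, so $\|y\|\ge m\sqrt{r+1}/2$. For some outcome, $v=y/\|y\|$ therefore satisfies
\[
v^HXv\le\frac{2\tr X}{m^2(r+1)}\le1568\,L^{-1/r}\frac{\tr X}{r+1}.
\]
It remains to count the possible $y$, over all $X$. There are at most $(r+1)^2\le4^r$ pairs $(a,j)$. The rounded entries form a point of $\mathbb Z^{2r}$ of norm at most $(2m+1)\sqrt{2r}$. The unit cubes centered at these points lie in the ball of radius $2.5m\sqrt{2r}$, whose volume is $(12.5\pi m^2r)^r/r!\le(107m^2)^r$. The total is at most $(428m^2)^r\le L$.
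\end{IEEEproof}

Let $b=\max\{1,\lfloor n/(4(r+1))\rfloor\}$ and $d=b(r+1)$. Then $n/8\le d\le\min\{N,M\}$. Split $\C^d$ into $b$ coordinate blocks of dimension $r+1$. In each block, use the vectors of Lemma \ref{lem:grid} as intended channels, with $L=\lfloor M/b\rfloor$. Note that $L\ge r+1$ and $L\ge M/(2b)\ge M/d$.

If $b\ge2$, then $n\ge8(r+1)\ge16$ and $d\le n/4$. Hence $J\ge\exp(7n/8)-1\ge5^{2d}$, and we let the unintended channels contain a $\frac12$-net in $\C^d$. All unused channels are zero. Take $Q=\diag(I_d/d,0)$, which gives gain $1/d$ on every nonzero channel.

Let $Q'\in\cS^r$ raise no interference, and let $X$ be its leading $d\times d$ block. Then $\tr X\le4r/d$. For $b\ge2$ this follows from \eqref{eq:net} and $\rank X\le r$, and for $b=1$ it follows from $\tr X\le1$. Some diagonal block of $X$ thus has trace at most $4r/(db)$, and this block is singular. By Lemma \ref{lem:grid}, some intended receiver has gain at most
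\[
4000\,L^{-1/r}\,\frac{4r}{d^2}\le\frac{16000\,F(d)}{d}.
\]
Therefore $\gamma\le16000\,F(d)\le128000\,F(n)\le2^{17}F(n)$.

\section{Proof of Theorem \ref{thm:net}}\label{app:net}

By Assumption \ref{as}, no utility decreases when the gain tuple of a transmitter is replaced by one that covers it. Starting from a Pareto optimal point, replace each gain tuple by an efficient one that covers it. By Pareto optimality the utilities stay the same, and Theorem \ref{thm:index}(a) gives (a).

Under the hypothesis of (b), Theorem \ref{thm:rho} shows that every point of $\cU$ is matched or exceeded by a point of its subset $\cU(r_1,\dots,r_T)$. This proves (b). Part (c) is the definition of $\gamma_k$ combined with Theorem \ref{thm:plank}(a).

For optimality, take $T=1$, with $u_\ell=x_\ell$ at intended receivers and $u_\ell=1/(1+x_\ell)$ at unintended ones. Pareto optimal points then correspond one-to-one to efficient gain tuples. Theorems \ref{thm:index}(b) and \ref{thm:rho} and the definition of $\gamma$ apply.

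\section{Proof of Corollary \ref{cor}}\label{app:cor}

In Appendix \ref{app:a}, let $x_\ell(X)=H_\ell XH_\ell^H$, and read covering in the order $\succeq$. For $\ell\ge1$, the slack $f_\ell$ is now a Hermitian matrix. Use $\tr\exp(-\beta f_\ell)$ in $\psi$, and use the weights $\nu_\ell=\exp(-\beta f_\ell(Q_\beta))/\psi(Q_\beta)\succ0$. The gradient of $\psi$ is again $-\beta\psi Y$, now with $Y=\sum_{\ell\ge1}e_\ell H_\ell^H\nu_\ell H_\ell-\nu_0I$.

The gains take values in a proper cone of a real vector space of dimension $\sum_\ell R_\ell^2$. The intended channels span a space of dimension at most $\sum_{e_\ell=1}R_\ell$. Apart from properness, which follows from $\tr(YX)\ge0$ on $\cP_r(\cL)$ as before, these are the only properties of the gains used in Lemma \ref{lem:pen}. The lemma therefore holds with the stated replacements.

In \eqref{eq:slack}, the constant $K+1$ becomes $1+\sum_\ell R_\ell$, and the bound applies to the eigenvalues of $f_\ell$. The passage to the limit is unchanged, with $\tr\nu_1^\beta$ in place of $\nu_1^\beta$. Finally, every gain tuple is covered by an efficient one, obtained by maximizing $\sum_\ell e_\ell\tr x_\ell$ over the tuples that cover it. The first paragraph of Appendix \ref{app:net} completes the proof.

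\end{document}
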